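\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathscr C}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{\bf A Short Proof of the Asymptotic Log-Harnack Inequality for Stochastic Systems of Infinite Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the asymptotic log-Harnack inequality of Bao, Wang and Yuan for non-degenerate SDEs, neutral SDEs, semi-linear SPDEs and stochastic Hamiltonian systems with infinite memory. The distance between the coupled segments is estimated by one application of It\^o's formula, to $S+U^2/S$, where $S$ is the running maximum of $U$. The same argument reaches the optimal decay rate in the first three models, and it removes the largeness condition on the parameter in the fourth.
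\end{abstract}

\section{Introduction}

Wang's dimension-free Harnack inequality \cite{W97} and its logarithmic version \cite{W10} compare the transition probabilities of a Markov process started at two different points. For stochastic equations they are usually proved through a coupling by change of measures, see \cite{ATW,W11,Wbook}. They force the strong Feller property, so they fail for equations whose state retains the initial value forever.

For such equations one looks for substitutes that become effective as $t\to\infty$. Hairer and Mattingly \cite{HM} introduced the asymptotically strong Feller property, and Xu \cite{Xu} derived it from a log-Harnack inequality with a decaying error term. Bao, Wang and Yuan \cite{BWY} proved an inequality of this type for four classes of systems whose memory fades at a rate $r$. For later developments see \cite{WWYZ,WYZ,Zhao,Ham,LWZ}.

The core of the proof in \cite{BWY} is the exponential decay of the distance between two coupled segments. This distance is a supremum over the past. It is estimated there in $L^p$, $p>4$, by a maximal inequality for stochastic convolutions whose constant tends to zero with increasing damping, combined with the inequalities of H\"older and Gronwall. A separate uniform integrability argument is needed to construct the new probability measure.

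The purpose of this paper is to avoid both steps. If $S>0$ is the running maximum of a continuous semimartingale $U\ge0$, then
$$\dd\Big(S+\frac{U^2}{S}\Big)=\frac{\dd (U^2)}{S}.$$
The process on the left lies between $S$ and $2S$, while the right side contains no $\dd S$ and is computed by It\^o's formula. Thus no supremum of a martingale has to be estimated. Moreover, all estimates are made under the original probability, and the Girsanov density need not be shown to be a martingale. Since the argument allows the damping to grow in time, it gives the optimal rate $r$ in place of every $r_0<r$.

Several ingredients are borrowed. The linear feedback is that of Hairer, Mattingly and Scheutzow \cite{HMS}; it also appears in \cite{BWY} after the change of measure. Paying for a control by its entropy is standard: Lemma \ref{Gir} is a form of the easy half of the Bou\'e--Dupuis formula \cite{BD}, and closely related arguments are used in \cite{BKS,Ham}. Time-dependent feedback is used for Harnack inequalities in \cite{ATW,W11}. Functions of a process and its maximum are the tool of Burkholder's method for martingale inequalities, see e.g.\ \cite{PY,BS}. Our contribution is Lemma \ref{key} and its use for this problem.

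Section 2 derives the consequences of the inequality in an abstract setting; it is independent of the rest. Section 3 contains the proof of the main theorem \cite[Theorem 3.1]{BWY}. In Sections 4--6 the same two lemmas are applied to the other three models. The Appendix gives the routine well-posedness result that we use, so that no result of \cite{BWY} is assumed.

\section{Applications of the asymptotic log-Harnack inequality}

Let $P_t$ be a Markov semigroup on a metric space $(E,\rho)$. Put
$$|\nabla f|(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{\rho(x,y)},\qquad A_\eps=\{y:\rho(y,A)<\eps\}.$$
On a normed space, $\|\nabla f\|_\infty=\sup|\nabla f|$ is the Lipschitz constant of $f$. We write ${\rm Lip}_b(E)$ for the bounded functions with $\|\nabla f\|_\infty<\infty$, and $\mathscr D(E)$ for the bounded functions $f>0$ with $\|\nabla\log f\|_\infty<\infty$.

\begin{defn}
Let $\Phi,\Psi_t:E\times E\to[0,\infty)$ be symmetric and measurable, with $\Psi_t\downarrow0$ as $t\uparrow\infty$. The associated asymptotic log-Harnack inequality is
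\begin{equation}\label{ALH}
P_t\log f(x)\le\log P_tf(y)+\Phi(x,y)+\Psi_t(x,y)\|\nabla\log f\|_\infty
\end{equation}
for all $t>0$, $x,y\in E$ and $f\in\mathscr D(E)$.
\end{defn}

The following consequences are due to \cite[Theorem 2.1]{BWY} and, for the last one, to \cite{Xu}. We include proofs for completeness. They follow \cite{BWY}, with small shortcuts in (1) and (3).

\begin{thm}\label{appl}
Assume \eqref{ALH}.
\begin{enumerate}
\item[{\bf(1)}] {\bf(Gradient estimate)} Suppose that $\Lambda(x):=\limsup_{y\to x}\frac{\Phi(x,y)}{\rho(x,y)^2}$ and $\Gamma_t(x):=\limsup_{y\to x}\frac{\Psi_t(x,y)}{\rho(x,y)}$ are finite. Then
$$|\nabla P_tf|\le\sqrt{2\Lambda}\sqrt{P_tf^2-(P_tf)^2}+\Gamma_t\|\nabla f\|_\infty,\qquad f\in{\rm Lip}_b(E).$$
\item[{\bf(2)}] {\bf(Asymptotic heat kernel estimate)} For an invariant probability measure $\mu$,
$$\limsup_{t\to\infty}P_tf(x)\le\log\frac{\mu(\e^f)}{\int_E\e^{-\Phi(x,y)}\mu(\dd y)},\qquad f\in{\rm Lip}_b(E),$$
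and $P_t(x,A)\to0$ for every $x$ and every closed $\mu$-null set $A$.
\item[{\bf(3)}] {\bf(Uniqueness)} Any two invariant probability measures coincide.
\item[{\bf(4)}] {\bf(Asymptotic irreducibility)} If $\delta:=\liminf_{t\to\infty}P_t(x,A)>0$, then $\liminf_{t\to\infty}P_t(y,A_\eps)>0$ for all $y\in E$, $\eps>0$. For $\eps_0\in(0,\delta)$ there is $t_0$ such that $P_t(y,A_\eps)>0$ whenever $t\ge t_0$ and $\Psi_t(x,y)<\eps\eps_0$.
\item[{\bf(5)}] {\bf(Asymptotically strong Feller property)} Let $\Phi=c\rho^2$ and $\Psi_t=c\e^{-r_0t}\rho$ with $r_0>0$, and let each $P_t(x,\cdot)$ be carried by a separable set. Then the Wasserstein distances of the metrics $d_k=1\wedge k\rho$ satisfy
$$W_1^{d_k}(P_k(x,\cdot),P_k(y,\cdot))\le(1+c+ck\e^{-r_0k})\rho(x,y).$$
In particular, $P_t$ is asymptotically strong Feller in the sense of \cite{HM}.
\end{enumerate}
\end{thm}

\begin{proof}
We apply \eqref{ALH} to $\e^g$ for suitable $g\in{\rm Lip}_b(E)$.

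(1) Put $v=P_tf^2(x)-(P_tf)^2(x)$, so that $\log P_t\e^{sf}(x)=sP_tf(x)+s^2v/2+O(|s|^3)$. Taking $g=sf$ gives
$$s\{P_tf(y)-P_tf(x)\}\le s^2v/2+O(|s|^3)+\Phi(x,y)+|s|\Psi_t(x,y)\|\nabla f\|_\infty.$$
Choose $s=\pm a\rho(x,y)$ with $a>0$, divide by $a\rho(x,y)^2$ and let $y\to x$. We get $|\nabla P_tf|(x)\le av/2+\Lambda(x)/a+\Gamma_t(x)\|\nabla f\|_\infty$. Now optimize in $a$.

(2) Integrate $\exp\{P_tf(x)-\Phi(x,y)-\Psi_t(x,y)\|\nabla f\|_\infty\}\le P_t\e^f(y)$ against $\mu(\dd y)$ and let $t\to\infty$. For the second claim take $f=m(1-k\rho(\cdot,A))^+$ and let $k\to\infty$. This gives $m\limsup_tP_t(x,A)\le-\log\int\e^{-\Phi(x,y)}\mu(\dd y)$ for every $m>0$.

(3) Let $\mu,\nu$ be invariant. By (2), $\nu(A)=\int P_t(x,A)\nu(\dd x)\to0$ for closed $\mu$-null sets $A$. By inner regularity, $\nu\ll\mu$. The measures $(\mu-\nu)^\pm$ are invariant as well, because $(\mu-\nu)^\pm P_t\ge(\mu-\nu)^\pm$ and the masses agree. If $\mu\ne\nu$, their normalizations are mutually singular invariant probability measures, which we have just excluded.

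(4) With $g=n(1-\rho(\cdot,A)/\eps)^+$ we obtain
$$P_t(x,A)\le n^{-1}\log\big(1+\e^nP_t(y,A_\eps)\big)+n^{-1}\Phi(x,y)+\eps^{-1}\Psi_t(x,y).$$
If $\liminf_tP_t(y,A_\eps)=0$, then $\delta\le\Phi(x,y)/n$ for all $n$, which is false. If $P_t(y,A_\eps)=0$, then $P_t(x,A)\le\Psi_t(x,y)/\eps$. So it suffices to choose $t_0$ with $P_t(x,A)\ge\eps_0$ for $t\ge t_0$.

(5) We may assume that $s:=\rho(x,y)\in(0,1]$. Let $0\le f\le1$ be $k$-Lipschitz. Since $\log P_k\e^{sf}\le sP_kf+s^2$, the choice $g=sf$ gives $P_kf(x)-P_kf(y)\le(1+c+ck\e^{-r_0k})s$. Kantorovich duality finishes the proof.
\end{proof}

\section{Non-degenerate SDEs of infinite memory}

Fix $r>0$. Let $\C_r$ be the Banach space of continuous $\xi:(-\infty,0]\to\R^d$ with
$$\|\xi\|_r:=\sup_{\theta\le0}\e^{r\theta}|\xi(\theta)|<\infty.$$
The segments of a path $x:\R\to\R^d$ are $x_t(\theta)=x(t+\theta)$, $\theta\le0$. Note that
\begin{equation}\label{seg}
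\e^{rt}\|x_t\|_r=\|x_0\|_r\vee\sup_{0\le s\le t}\e^{rs}|x(s)|,\qquad t\ge0.
\end{equation}
Let $W$ be a $d$-dimensional Brownian motion on a filtered probability space satisfying the usual conditions. We study
\begin{equation}\label{sde}
\dd X(t)=b(X_t)\dd t+\sigma(X_t)\dd W(t),\qquad X_0=\xi\in\C_r,
\end{equation}
under the following assumptions, in which $\xi,\eta\in\C_r$ are arbitrary.
\begin{enumerate}
\item[{\bf(H1)}] $b:\C_r\to\R^d$ is continuous, maps bounded sets to bounded sets, and $2\la\xi(0)-\eta(0),b(\xi)-b(\eta)\ra\le K_1\|\xi-\eta\|_r^2$.
\item[{\bf(H2)}] $\sigma:\C_r\to\R^{d\times d}$ satisfies $\|\sigma(\xi)-\sigma(\eta)\|_{HS}^2\le K_2\|\xi-\eta\|_r^2$.
\item[{\bf(H3)}] Each $\sigma(\xi)$ is invertible, and $\|\sigma^{-1}\|_\infty:=\sup_\xi\|\sigma(\xi)^{-1}\|<\infty$.
\end{enumerate}
Here $K_1,K_2>0$. These are the assumptions of \cite{BWY}, except that $\sigma$ need not be bounded. As is implicit in writing \eqref{sde}, the coefficients are understood to be measurable in $t$ along the segments of any continuous path. (This is automatic on the separable subspace of $\C_r$ on which $\e^{r\theta}\xi(\theta)$ has a limit at $-\infty$.)

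By Theorem \ref{exist}, \eqref{sde} has a unique solution $X^\xi$. Let $P_tf(\xi)=\E f(X_t^\xi)$ be the associated Markov semigroup. The segment $X^\xi_t$ is a continuous function of $X^\xi|_{[0,t]}$, so its law is carried by a separable set.

\begin{thm}\label{main}
Under {\bf(H1)--(H3)} there is a constant $c>0$ such that
\begin{equation}\label{LH}
P_t\log f(\eta)\le\log P_tf(\xi)+c\|\xi-\eta\|_r^2+c\,\e^{-rt}\|\nabla\log f\|_\infty\|\xi-\eta\|_r
\end{equation}
for all $t\ge0$, $\xi,\eta\in\C_r$ and $f\in\mathscr D(\C_r)$. Hence Theorem \ref{appl} applies, with $\Lambda=c$ and $\Gamma_t=c\,\e^{-rt}$.
\end{thm}

Since $\e^{-rt}\le\e^{-r_0t}$ for $r_0<r$, this contains \cite[Theorem 3.1]{BWY}. For the proof we steer a process started at $\xi$ towards the solution started at $\eta$. The first lemma gives the price of steering.

\begin{lem}\label{Gir}
Let $h$ be progressively measurable with $\E\int_0^t|h(s)|^2\dd s<\infty$, and let $X$ solve \eqref{sde} with $\dd W$ replaced by $\dd W+h\,\dd t$. Then, for every measurable $g$ that is bounded above,
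$$\E g(X_t)\le\log P_t\e^g(\xi)+\frac12\E\int_0^t|h(s)|^2\dd s.$$
\end{lem}

\begin{proof}
Let $R(s)=\exp(-\int_0^s\la h,\dd W\ra-\frac12\int_0^s|h|^2\dd u)$ and $\tau_n=\inf\{s:\int_0^s|h|^2\dd u\ge n\}$. By the theorems of Novikov and Girsanov, $W^n=W+\int_0^{\cdot\wedge t\wedge\tau_n}h\,\dd u$ is a Brownian motion under the probability $\Q_n=R(t\wedge\tau_n)\PP$. Up to time $t\wedge\tau_n$, the process $X$ solves \eqref{sde} driven by $W^n$, so it agrees with the global solution of that equation. Therefore
$$\E\big[R(t)\e^{g(X_t)};\tau_n>t\big]=\E_{\Q_n}\big[\e^{g(X_t)};\tau_n>t\big]\le P_t\e^g(\xi).$$
Letting $n\to\infty$ and using Jensen's inequality, we get $\E[\log R(t)+g(X_t)]\le\log P_t\e^g(\xi)$. Finally, $\E\log R(t)=-\frac12\E\int_0^t|h|^2\dd s$.
\end{proof}

Only three properties of the equation were used: a solution exists, its law is determined, and it is pathwise unique up to any stopping time. So the lemma also holds for the models of Sections 4--6.

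The second lemma shows that the steering works. Inequalities between differentials are meant as inequalities between measures, once the common martingale part is removed.

\begin{lem}\label{key}
Let $a,K>0$ be constants and let $\kappa:[0,\infty)\to(0,\infty)$ be continuous. Let $U\ge0$ be a continuous semimartingale with $U(0)\le a$ and local martingale part $N$. Put $S(t)=a\vee\sup_{0\le s\le t}U(s)$. If
\begin{equation}\label{hyp}
\dd U\le(KS-2\kappa U)\dd t+\dd N,\qquad \dd\la N\ra\le KUS\,\dd t,
\end{equation}
then
$$\E S(t)\le2a\exp\Big(K^2\int_0^t\frac{\dd s}{\kappa(s)}\Big),\qquad t\ge0.$$
\end{lem}

\begin{proof}
Let $V=S+U^2/S$. The continuous increasing process $S$ grows only on $\{U=S\}$, so $(1-U^2/S^2)\dd S=0$. By It\^o's formula and \eqref{hyp},
$$\dd V=\frac{2U\dd U+\dd\la N\ra}{S}\le\Big(3KU-\frac{4\kappa U^2}{S}\Big)\dd t+\frac{2U}{S}\dd N\le\frac{K^2}{\kappa}V\dd t+\frac{2U}{S}\dd N.$$
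In the last step we used $3Ku-4\kappa u^2/S\le9K^2S/(16\kappa)$ for all $u$, and $S\le V$. Hence $V(t)\exp(-K^2\int_0^t\kappa^{-1}\dd s)$ is a non-negative local supermartingale, and its mean is at most $\E V(0)\le2a$. Since $S\le V$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\xi=\eta$, \eqref{LH} is Jensen's inequality, so let $\xi\ne\eta$.

{\bf(a)} Put $\kappa(t)=\e^{rt/2}$ and $\gamma=r+\kappa$. By Theorem \ref{exist}, the system
\begin{equation}\label{cpl}
\begin{aligned}
\dd X(t)&=\{b(X_t)-\gamma(t)(X(t)-Y(t))\}\dd t+\sigma(X_t)\dd W(t),&X_0&=\xi,\\
\dd Y(t)&=b(Y_t)\dd t+\sigma(Y_t)\dd W(t),&Y_0&=\eta,
\end{aligned}
\end{equation}
has a solution. Let $Z=X-Y$. Then $Y=X^\eta$, while $X$ solves the equation in Lemma \ref{Gir} with $h(t)=-\gamma(t)\sigma(X_t)^{-1}Z(t)$.

Take $U(t)=\e^{2rt}|Z(t)|^2$ and $a=\|\xi-\eta\|_r^2$. By \eqref{seg}, $S(t)=\e^{2rt}\|Z_t\|_r^2$. It\^o's formula, (H1) and (H2) give
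\begin{gather*}
\dd U\le\{(K_1+K_2)S-2\kappa U\}\dd t+\dd N,\\
\dd N=2\e^{2rt}\la Z(t),(\sigma(X_t)-\sigma(Y_t))\dd W(t)\ra,\qquad\dd\la N\ra\le4K_2US\,\dd t.
\end{gather*}
So \eqref{hyp} holds with $K=K_1+4K_2$. By (H3) and $\gamma(t)^2\le(1+r)^2\e^{rt}$, we also have
\begin{equation}\label{two}
a\le C\|Z_0\|_r^2,\qquad\|Z_t\|_r^2\le C\e^{-2rt}S(t),\qquad|h(t)|^2\le C\e^{-rt}S(t),
\end{equation}
with $C$ independent of $t,\xi,\eta$.

{\bf(b)} Since $\int_0^\infty\kappa^{-1}\dd s=2/r$, Lemma \ref{key} gives $\E S(t)\le2a\e^{2K^2/r}$ for all $t$. By \eqref{two}, there is a constant $c$ such that
$$\E\|X_t-Y_t\|_r\le c\,\e^{-rt}\|\xi-\eta\|_r,\qquad\frac12\E\int_0^\infty|h(s)|^2\dd s\le c\|\xi-\eta\|_r^2.$$
For $g=\log f$ we have
$$P_tg(\eta)=\E g(Y_t)\le\E g(X_t)+\|\nabla g\|_\infty\E\|X_t-Y_t\|_r,$$
and Lemma \ref{Gir} yields \eqref{LH}.
\end{proof}

\begin{rem}
The rate $r$ cannot be improved. Suppose that \eqref{ALH} holds and $\xi(\theta)\ne\eta(\theta)$. The function
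$$g(\zeta)=m\min\Big\{1,\frac{|\zeta(\theta-t)-\xi(\theta)|}{|\eta(\theta)-\xi(\theta)|}\Big\}$$
satisfies $g(X_t^\xi)=0$, $g(X_t^\eta)=m$ and $\|\nabla g\|_\infty\le m\e^{r(t-\theta)}/|\eta(\theta)-\xi(\theta)|$. Apply \eqref{ALH} to $\e^g$, let $m\to\infty$, and take the supremum over $\theta$. This gives $\Psi_t(\xi,\eta)\ge\e^{-rt}\|\xi-\eta\|_r$. The same argument applies in Sections 4 and 5.
\end{rem}

Step (b) uses only \eqref{hyp} and \eqref{two}. For the remaining models it is therefore enough to construct a coupling with these two properties.

\section{Neutral SDEs of infinite memory}

We now consider
\begin{equation}\label{neu}
\dd\{X(t)-G(X_t)\}=b(X_t)\dd t+\sigma(X_t)\dd W(t),\qquad X_0=\xi\in\C_r.
\end{equation}
It is understood that $G:\C_r\to\R^d$ is continuous in $t$ along the segments of any continuous path; this is again automatic on the subspace mentioned in Section 3. Assumption (H1) is replaced by the following two.
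\begin{enumerate}
\item[{\bf(A1)}] $|G(\xi)-G(\eta)|\le\delta\|\xi-\eta\|_r$ for a constant $\delta\in(0,1)$.
\item[{\bf(A2)}] $b$ is continuous, maps bounded sets to bounded sets, and for some $L>0$,
$$2\la\xi(0)-\eta(0)-G(\xi)+G(\eta),b(\xi)-b(\eta)\ra\le L\|\xi-\eta\|_r^2.$$
\end{enumerate}

\begin{thm}
Under {\bf(A1)}, {\bf(A2)}, {\bf(H2)} and {\bf(H3)}, equation \eqref{neu} is well posed and the conclusions of Theorem \ref{main} hold for its semigroup.
\end{thm}

\begin{proof}
{\bf(a)} Let $x$ be continuous with $x(0)=\xi(0)-G(\xi)$. By (A1) and \eqref{seg}, the map $X\mapsto x+G(X_\cdot)$ is a contraction for the norm $\sup_{0\le s\le T}\e^{rs}|X(s)|$ on continuous paths with $X_0=\xi$. So $X(t)-G(X_t)=x(t)$ determines $X$, and the paths determined by $x$ and $x'$ satisfy
$$\|X_t-X_t'\|_r\le(1-\delta)^{-1}\sup_{0\le s\le t}|x(s)-x'(s)|.$$
By (A2) and (H2), Theorem \ref{exist} applies to \eqref{neu} written in the variable $x$. It applies in the same way to the coupled system below, whose feedback is linear in these variables.

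{\bf(b)} Let $Y$ solve \eqref{neu} with $Y_0=\eta\neq\xi$. Let $X$ solve \eqref{neu} with the additional drift $-\gamma(t)D(t)$, where $\gamma$ is as in \eqref{cpl} and
$$D(t)=Z(t)-G(X_t)+G(Y_t),\qquad Z=X-Y.$$
Thus $h(t)=-\gamma(t)\sigma(X_t)^{-1}D(t)$. Take $U(t)=\e^{2rt}|D(t)|^2$ and $a=4\|\xi-\eta\|_r^2\ge U(0)$. By (A1) and \eqref{seg},
$$\e^{rt}\|Z_t\|_r\le\sqrt{S(t)}+\delta\e^{rt}\|Z_t\|_r,$$
so $\e^{2rt}\|Z_t\|_r^2\le(1-\delta)^{-2}S(t)$. Together with (H3), this gives \eqref{two}. It\^o's formula, (A2) and (H2) then give \eqref{hyp} with $K=(L+4K_2)/(1-\delta)^2$.
\end{proof}

\section{Semi-linear SPDEs of infinite memory}

Let $\HH$ be a separable Hilbert space, define $\C_r$ with $\HH$ in place of $\R^d$, and let $W$ be a cylindrical Wiener process on $\HH$. We consider continuous mild solutions of
\begin{equation}\label{spde}
\dd X(t)=\{AX(t)+b(X_t)\}\dd t+\sigma(X_t)\dd W(t),\qquad X_0=\xi\in\C_r,
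\end{equation}
where $b$ is $\HH$-valued and each $\sigma(\xi)$ is a bounded operator on $\HH$.
\begin{enumerate}
\item[{\bf(B1)}] $A$ is self-adjoint, with an orthonormal basis $Ae_i=-\lambda_ie_i$, where $\lambda_i>0$ and $\sum_i\lambda_i^{-\alpha}<\infty$ for some $\alpha\in(0,1)$.
\item[{\bf(B2)}] $|b(\xi)-b(\eta)|+\|\sigma(\xi)-\sigma(\eta)\|_{HS}\le L_0\|\xi-\eta\|_r$ for some $L_0>0$.
\item[{\bf(B3)}] Each $\sigma(\xi)$ is invertible, and $\|\sigma^{-1}\|_\infty<\infty$.
\end{enumerate}

\begin{thm}
Under {\bf(B1)--(B3)}, equation \eqref{spde} has a unique mild solution and the conclusions of Theorem \ref{main} hold for its semigroup.
\end{thm}

\begin{proof}
{\bf(a)} We use two standard facts on stochastic convolutions \cite[Chapters 5 and 6]{DZ}. First, the Gaussian process $\int_0^t\e^{(t-s)A}\sigma(0)\dd W(s)$ is continuous, with square integrable supremum on bounded intervals, because
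$$\int_0^\infty t^{\alpha-1}\|\e^{tA}\|_{HS}^2\dd t=\Gamma(\alpha)\sum_i(2\lambda_i)^{-\alpha}<\infty.$$
Second, if $u$ and $v$ are progressive and $|u|$, $\|v\|_{HS}$ are locally bounded, then the mild solution of $\dd Z=(AZ+u)\dd t+v\,\dd W$ is continuous, because $\e^{tA}$ is a contraction semigroup. Applying It\^o's formula to $\la Z,e_i\ra^2$ and summing over $i$, we see that $|Z|^2$ is a semimartingale with
\begin{equation}\label{ito}
\begin{aligned}
\dd|Z|^2&=\Big(2\la Z,u\ra+\|v\|_{HS}^2-2\sum_i\lambda_i\la Z,e_i\ra^2\Big)\dd t+2\la Z,v\,\dd W\ra\\
&\le\big(2\la Z,u\ra+\|v\|_{HS}^2\big)\dd t+2\la Z,v\,\dd W\ra.
\end{aligned}
\end{equation}
Write $\sigma=\sigma(0)+(\sigma-\sigma(0))$. By (B2), these facts show that the right side of the mild equation defines a map $\mathcal T$ on continuous adapted processes with square integrable supremum. By \eqref{ito} and the BDG inequality, $\mathcal T$ satisfies \eqref{pic}. As in the Appendix, this gives existence, uniqueness in law, and uniqueness up to stopping times. A linear feedback in the drift does not affect this argument.

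{\bf(b)} Use the coupling \eqref{cpl}, with $AX(t)$ and $AY(t)$ added to the respective drifts. By (B2), \eqref{ito} applies to $Z=X-Y$. So step (a) in the proof of Theorem \ref{main} holds unchanged, with $K_1=2L_0$ and $K_2=L_0^2$.
\end{proof}

\section{Stochastic Hamiltonian systems of infinite memory}

Equip $\C_r\times\C_r$ with the norm $\|(\xi,\eta)\|_r=(\|\xi\|_r^2+\|\eta\|_r^2)^{1/2}$. For $\lambda>0$, consider the system on $\R^{2d}$
\begin{equation}\label{ham}
\dd X(t)=\lambda Y(t)\dd t,\qquad\dd Y(t)=b(X_t,Y_t)\dd t+\sigma(X_t,Y_t)\dd W(t).
\end{equation}
As in the well-posedness theorem used for this system in \cite{BWY}, $b$ is continuous and maps bounded sets to bounded sets. We assume that there are $\beta,L_1,L_2>0$ such that, for all $\zeta=(\xi,\eta)$ and $\bar\zeta=(\bar\xi,\bar\eta)$:
\begin{enumerate}
\item[{\bf(C1)}] $\la\beta(\xi(0)-\bar\xi(0))+\eta(0)-\bar\eta(0),b(\zeta)-b(\bar\zeta)\ra\le L_1\|\zeta-\bar\zeta\|_r^2$.
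\item[{\bf(C2)}] $\|\sigma(\zeta)-\sigma(\bar\zeta)\|_{HS}^2\le L_2\|\zeta-\bar\zeta\|_r^2$.
\item[{\bf(C3)}] Each $\sigma(\zeta)$ is invertible, and $\|\sigma^{-1}\|_\infty<\infty$.
\end{enumerate}
In the variables $(X,\beta X+Y)$, Theorem \ref{exist} applies to \eqref{ham} and to the coupled system below. In \cite[Theorem 6.1]{BWY}, $\lambda$ must exceed a threshold depending on $r,\beta,L_1,L_2$. No such condition is needed here.

\begin{thm}
Assume {\bf(C1)--(C3)}, and let $\lambda>0$ be arbitrary. For every $r_0\in(0,r]$ with $r_0<\lambda\beta$ there is $c>0$ such that
$$P_t\log f(\bar\zeta)\le\log P_tf(\zeta)+c\|\zeta-\bar\zeta\|_r^2+c\,\e^{-r_0t}\|\nabla\log f\|_\infty\|\zeta-\bar\zeta\|_r$$
for all $t\ge0$, $\zeta,\bar\zeta\in\C_r\times\C_r$ and $f\in\mathscr D(\C_r\times\C_r)$. Hence Theorem \ref{appl} applies.
\end{thm}

\begin{proof}
Put $\kappa(t)=\e^{r_0t/2}$ and $\gamma=r_0+\kappa$. Let $(\bar X,\bar Y)$ solve \eqref{ham} from $\bar\zeta\ne\zeta$. Let $(X,Y)$ solve it from $\zeta$, with the additional drift $-\gamma(t)D(t)$ in the second equation, where
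$$Z=(p,q)=(X-\bar X,Y-\bar Y),\qquad D=\beta p+q.$$
Thus $h(t)=-\gamma(t)\sigma(X_t,Y_t)^{-1}D(t)$. Take $U(t)=\e^{2r_0t}|D(t)|^2$ and $a=(1+\beta^2)\|Z_0\|_r^2\ge U(0)$. Since $p'=-\lambda\beta p+\lambda D$,
$$\e^{r_0t}|p(t)|\le|p(0)|+\lambda\int_0^t\e^{-(\lambda\beta-r_0)(t-s)}\sqrt{U(s)}\,\dd s\le\Big(1+\frac{\lambda}{\lambda\beta-r_0}\Big)\sqrt{S(t)}.$$
As $q=D-\beta p$, a bound of the same form holds for $q$. Because $r_0\le r$, \eqref{seg} gives
$$\e^{r_0t}\|p_t\|_r\le\|p_0\|_r\vee\sup_{0\le s\le t}\e^{r_0s}|p(s)|,$$
and likewise for $q$. Hence \eqref{two} holds with $r_0$ in place of $r$ in the exponents.

Next, It\^o's formula, (C1) and (C2) give
$$\dd|D|^2\le\big\{2\lambda\beta\la D,q\ra+(2L_1+L_2)\|Z_t\|_r^2-2\gamma|D|^2\big\}\dd t+\dd M,$$
where $M$ is a local martingale with $\dd\la M\ra\le4L_2|D|^2\|Z_t\|_r^2\dd t$. Since $\la D,q\ra\le(1+\beta)\|Z_t\|_r^2$ and $\e^{2r_0t}\|Z_t\|_r^2\le CS(t)$, we obtain \eqref{hyp}. Step (b) in the proof of Theorem \ref{main}, with $r_0$ in the exponents, completes the proof.
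\end{proof}

\appendix
\section{Appendix}

We record the well-posedness statement used above. Results of this kind under local conditions are in \cite{RS,MS,BWY}; the global case needs only a Picard iteration.

Let $\mathscr X$ be the set of continuous $x:[0,\infty)\to\R^n$ with a given value $x(0)=z$, and put $|x|_t=\sup_{0\le s\le t}|x(s)|$. Let $F(t,x)\in\R^n$ and $\Sigma(t,x)\in\R^{n\times m}$ be measurable in $t$, and assume the following for each $T>0$.
\begin{enumerate}
\item[{\bf(D1)}] $F(t,\cdot)$ is continuous for the seminorm $|\cdot|_t$. Both $F$ and $\Sigma$ are bounded on $\{t\le T,\ |x|_t\le R\}$ for every $R$.
\item[{\bf(D2)}] There is $L>0$ such that, for $t\le T$ and $x,y\in\mathscr X$,
\begin{gather*}
\la x(t)-y(t),F(t,x)-F(t,y)\ra\le L|x-y|_t^2,\\
\|\Sigma(t,x)-\Sigma(t,y)\|_{HS}^2\le L|x-y|_t^2.
\end{gather*}
\end{enumerate}
An equation with infinite memory takes this form once its initial segment is fixed, since two paths with the same initial segment satisfy $\|x_t-y_t\|_r\le|x-y|_t$.

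\begin{thm}\label{exist}
Under {\bf(D1)} and {\bf(D2)}, the equation $\dd x=F(t,x)\dd t+\Sigma(t,x)\dd W$, $x(0)=z$, has a continuous adapted solution, whose law does not depend on the probability space. Any continuous adapted process that solves the equation up to a stopping time agrees with this solution up to that time.
\end{thm}

\begin{proof}
Fix $T$. For $w\in\mathscr X$, consider the deterministic equation $x=w+\int_0^\cdot F(s,x)\dd s$. By (D1) and Schauder's theorem, it is locally solvable. By (D2), a solution satisfies
$$|x-w|_t^2\le2\int_0^t\big(L|x-w|_s^2+|x-w|_s|F(s,w)|\big)\dd s,$$
so Gronwall's lemma excludes explosion. Uniqueness follows from (D2) in the same way. By this bound, uniqueness and the Arzel\`a--Ascoli theorem, $x|_{[0,t]}$ depends continuously on $w|_{[0,t]}$.

For a continuous adapted $u$ with $u(0)=z$ and $\E|u|_T^2<\infty$, let $\mathcal Tu$ be the solution corresponding to $w=z+\int_0^\cdot\Sigma(s,u)\dd W$. It is continuous and adapted. Apply It\^o's formula to $|\mathcal Tu-z|^2$ and to $|\mathcal Tu-\mathcal Tv|^2$. After localization, (D1), (D2) and the BDG and Gronwall inequalities give $\E|\mathcal Tu|_T^2<\infty$ and
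\begin{equation}\label{pic}
\E|\mathcal Tu-\mathcal Tv|_t^2\le C\int_0^t\E|u-v|_s^2\dd s,\qquad t\le T.
\end{equation}
Hence the iterates $\mathcal T^kz$ converge to a fixed point, which is a solution. The laws of the iterates, and so the law of the limit, do not depend on the probability space. The last assertion follows from the same estimate, applied to the two processes stopped at the given time or when either first leaves a large ball.
\end{proof}

\end{document}
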